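\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\mh}{\mathcal{H}}
\newcommand{\ve}{\varepsilon}
\numberwithin{equation}{section}

\title[Strong quasidiagonality of virtually nilpotent groups]{A Short Proof of Strong Quasidiagonality for Virtually Nilpotent Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Eckhardt's theorem that $C^*(G)$ is strongly quasidiagonal when $G$ is a finitely generated, solvable, virtually nilpotent group. Solvability is not used, and nothing is assumed about the primitive ideals or traces of $C^*(G)$. In the torsion free case a single completely positive map yields both simplicity and quasidiagonality. Maschke's averaging argument handles finite extensions.
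\end{abstract}
\maketitle

\section{Introduction}

Most discrete nilpotent groups have irreducible representations of infinite dimension, and it is natural to ask how far these are from finite dimensional ones. Quasidiagonality is one way to make the question precise. A representation is quasidiagonal if there are finite rank projections that tend strongly to the identity and asymptotically commute with it in norm. A C*-algebra is strongly quasidiagonal if all of its representations have this property \cite{Hadwin87}. Amenability of $G$ is not enough to make $C^*(G)$ strongly quasidiagonal, as the lamplighter group shows \cite{CDE13}.

Eckhardt \cite{Eckhardt14} proved that $C^*(G)$ is strongly quasidiagonal when $G$ is finitely generated, solvable and virtually nilpotent. He starts from the maximality of primitive ideals, due to Moore and Rosenberg \cite{Moore76} and Poguntke \cite{Poguntke81}, and from their description by traces, due to Howe \cite{Howe77} and Carey and Moran \cite{Carey84}. He then embeds torsion free groups in products of unitriangular groups following Jennings \cite{Jennings55}, combines Orfanos's projections \cite{Orfanos11} with a Diophantine estimate, and analyzes extensions of prime index case by case. Eckhardt, Gillaspy and McKenney \cite{EGM19} simplified the last step and removed solvability. They take as input the nilpotent case and the known structure of primitive ideals and traces. A second route combines that structure theory with the universal coefficient theorem for the primitive quotients \cite{EG16,Eckhardt24} and the theorem of Tikuisis, White and Winter \cite{TWW17}.

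The proof given here relies on none of these results. Apart from textbook facts about amenable and nilpotent groups, it needs only the following general theorem. The terminology is recalled in Section \ref{sec:def}.

\begin{theorem}[Voiculescu \cite{Voiculescu76,Voiculescu91}; see {\cite[Section II.5]{Davidson96}, \cite[Chapter 7]{Brown08}}]\label{thm:voi}
Let $A$ be a separable unital C*-algebra.
\begin{enumerate}
\item[(i)] Every unital representation of $A$ on a separable Hilbert space is approximately unitarily equivalent to a direct sum of irreducible representations.
\item[(ii)] $A$ is quasidiagonal if and only if there are unital completely positive maps $\Phi_n:A\to M_{d_n}$ such that, for all $a,b\in A$,
\[
\|\Phi_n(ab)-\Phi_n(a)\Phi_n(b)\|\to0\quad\text{and}\quad\|\Phi_n(a)\|\to\|a\|.
\]
\item[(iii)] If $A$ is quasidiagonal, then so is every faithful unital representation of $A$ on a separable Hilbert space whose image contains no nonzero compact operator.
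\end{enumerate}
\end{theorem}

As in \cite{Eckhardt14}, this reduces the problem to irreducible representations.

\begin{lemma}\label{lem:reduce}
Let $A$ be a separable unital C*-algebra such that $\pi(A)$ is a simple quasidiagonal C*-algebra for every irreducible representation $\pi$. Then $A$ is strongly quasidiagonal.
\end{lemma}
\begin{proof}
Let $\pi$ be irreducible and infinite dimensional. The compact operators in $\pi(A)$ form a proper ideal, which must be zero, so $\pi$ is quasidiagonal by Theorem \ref{thm:voi}(iii). Finite dimensional representations are trivially quasidiagonal. Definition \ref{def:QD} is stable under direct sums and approximate unitary equivalence, so Theorem \ref{thm:voi}(i) gives the conclusion for cyclic representations. Every representation is a direct sum of cyclic ones and a zero representation.
\end{proof}

Write $C^*_\pi(G)$ for the C*-algebra generated by a representation $\pi$ of $G$. We prove the following.

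\begin{theorem}\label{thm:main}
Let $G$ be a finitely generated virtually nilpotent group. Then $C^*_\pi(G)$ is simple and quasidiagonal for every irreducible representation $\pi$ of $G$. Consequently $C^*(G)$ is strongly quasidiagonal.
\end{theorem}

The statement is known from \cite{Poguntke81,Eckhardt14,EGM19}; our contribution is the proof. Section \ref{sec:faithful} treats a faithful irreducible representation $\pi$ of a torsion free nilpotent group. For any representation $\rho$ whose central character is close to that of $\pi$, a F\o lner set provides a unital completely positive map sending $\pi(g)$ almost to $\rho(g)$. Taking the two central characters equal gives simplicity. Taking $\rho$ finite dimensional gives quasidiagonality. Section \ref{sec:general} passes to finite extensions and finishes with an induction on the Hirsch number, a device we take from \cite{Eckhardt14}. The origins of the other ingredients are indicated where they are used.

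Quasidiagonality is tested on finitely many elements of $C^*(G)$ at a time, and these can be approximated in the group ring of a finitely generated subgroup. So we also recover the results on inductive limits in \cite{Eckhardt14,EGM19}.

\begin{corollary}
If every finitely generated subgroup of $G$ is virtually nilpotent, then $C^*(G)$ is strongly quasidiagonal. In particular this holds for every nilpotent group.
\end{corollary}

\subsection{Conventions and Background}\label{sec:def}
Groups are discrete, and their representations are unitary and act on nonzero Hilbert spaces. We abbreviate ``unital completely positive'' to u.c.p.

\begin{definition}\label{def:QD}
A representation $\pi:A\to B(\mh)$ of a C*-algebra is \textbf{quasidiagonal} (QD) if for all finite sets $\mathcal F\subseteq A$ and $X\subseteq\mh$ and every $\ve>0$ there is a finite rank projection $P$ with
\[
\|P\pi(a)-\pi(a)P\|<\ve\quad(a\in\mathcal F),\qquad\|P\xi-\xi\|<\ve\quad(\xi\in X).
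\]
The algebra $A$ is \textbf{QD} if some faithful representation is QD, and \textbf{strongly QD} if every representation is QD.
\end{definition}

For separable $A$ and $\mh$ this agrees with the definition by sequences of projections in \cite{Eckhardt14}. Subalgebras, finite direct sums and matrix amplifications of QD algebras are QD. Representations $\pi$ and $\sigma$ are \textbf{approximately unitarily equivalent} if there are unitaries $U_n$ with $\|U_n^*\sigma(a)U_n-\pi(a)\|\to0$ for all $a$.

\begin{definition}
Let $N$ be a group with center $Z$. A representation $\pi$ of $N$ has \textbf{central character} $\chi\in\widehat Z$ if $\pi(z)=\chi(z)1$ for all $z\in Z$. It is \textbf{faithful} if it is injective on $N$.
\end{definition}

By Schur's lemma every irreducible representation has a central character. Virtually nilpotent groups are amenable. We also use three classical facts, for which see \cite[Chapter 1]{Segal83} and \cite{Baumslag71}.
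\begin{enumerate}
\item[(N1)] A finitely generated virtually nilpotent group is residually finite, and has a normal subgroup of finite index that is finitely generated, torsion free and nilpotent.
\item[(N2)] In a torsion free nilpotent group, $x^m=y^m$ with $m\geq1$ implies $x=y$.
\item[(N3)] The Hirsch number $h(G)$ of a finitely generated virtually nilpotent group is a nonnegative integer. It vanishes exactly when $G$ is finite, and $h(G)=h(K)+h(G/K)$ for $K\trianglelefteq G$.
\end{enumerate}

\section{Faithful Representations of Torsion Free Groups}\label{sec:faithful}

Throughout this section $N$ is a finitely generated, torsion free nilpotent group and $Z$ is its center.

\subsection{Howe's Vanishing Lemma}
The first lemma goes back to Howe \cite{Howe77}; see also \cite{Carey84}. We include a direct proof.

\begin{lemma}\label{lem:state}
Let $\pi$ be a representation of $N$ with an injective central character $\chi$. Then $C^*_\pi(N)$ has a state $\tau$ such that $\tau(\pi(g))=0$ for all $g\notin Z$.
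\end{lemma}
\begin{proof}
Since $N$ is amenable, its action by conjugation on the state space of $C^*_\pi(N)$ has a fixed point $\tau$. Write $\tau(g)$ for $\tau(\pi(g))$, and let $Z=Z_1\leq Z_2\leq\cdots$ be the upper central series of $N$. We show by induction on $k$ that $\tau$ vanishes on $Z_k\setminus Z$. The case $k=1$ is vacuous.

Assume the claim for $k$, and suppose that $g\in Z_{k+1}$ has $\tau(g)\neq0$. Let $x\neq y$ be conjugates of $g$. Both lie in $gZ_k$, so $x^{-1}y\in Z_k$. If $x^{-1}y$ were central, then $\tau(g)=\tau(y)=\chi(x^{-1}y)\tau(x)=\chi(x^{-1}y)\tau(g)$, contrary to the injectivity of $\chi$. Hence $\tau(x^{-1}y)=0$.

Thus the conjugates of $g$ form an orthonormal family in the GNS space of $\tau$, and each has inner product $\tau(g)$ with the cyclic vector. By Bessel's inequality there are only finitely many of them. Every $x\in N$ therefore has a power $x^m$, $m\geq1$, that commutes with $g$. Then $(gxg^{-1})^m=x^m$, so $gxg^{-1}=x$ by (N2). Hence $g\in Z$.
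\end{proof}

\subsection{Finite Dimensional Central Characters}
Hadwin and Shulman \cite{HS18} used a form of the next lemma to approximate traces induced from the center.

\begin{lemma}\label{lem:dense}
The central characters of finite dimensional representations of $N$ are dense in $\widehat Z$.
\end{lemma}
\begin{proof}
They form a subgroup of $\widehat Z$, as one sees by taking tensor products and conjugate representations. By (N1), each $z\in Z\setminus\{e\}$ acts nontrivially in some irreducible representation of a finite quotient of $N$. So this subgroup has trivial annihilator in $Z$, and it is dense by Pontryagin duality.
\end{proof}

\subsection{Changing the Central Character}
The following construction is a twisted form of the usual F\o lner proof of nuclearity \cite[Theorem 2.6.8]{Brown08}. For equal central characters it amounts to the version of Fell absorption in \cite[Section 4]{EG16}. The point is to let the character vary, which here takes the place of the continuous field over $\widehat Z$ of Packer and Raeburn \cite{Packer92}.

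\begin{lemma}\label{lem:map}
Let $\pi$ and $\rho$ be representations of $N$ with central characters $\chi$ and $\psi$, where $\chi$ is injective. Let $F\subseteq N$ be a nonempty finite set whose elements lie in distinct cosets of $Z$. Then there is a u.c.p.\ map $\Phi:C^*_\pi(N)\to C^*_\rho(N)$ such that $\Phi(\pi(g))=c_{F,\psi}(g)\rho(g)$ for all $g\in N$, where
\begin{equation}\label{eq:c}
c_{F,\psi}(g)=\frac1{|F|}\sum_{\substack{x,y\in F\\ x^{-1}gy\in Z}}(\chi\overline\psi)(x^{-1}gy).
\end{equation}
\end{lemma}
\begin{proof}
Take $\tau$ from Lemma \ref{lem:state}, and let $\theta$ be its GNS representation, with cyclic vector $\Omega$. The vectors $\Omega_y=\theta(\pi(y))\Omega$, $y\in F$, are orthonormal. Hence $V\xi=|F|^{-1/2}\sum_{y\in F}\Omega_y\otimes\rho(y)^*\xi$ defines an isometry, and
\[
\Phi(a)=V^*(\theta(a)\otimes1)V=\frac1{|F|}\sum_{x,y\in F}\tau\big(\pi(x)^*a\pi(y)\big)\,\rho(xy^{-1})
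\]
is u.c.p. When $a=\pi(g)$, only the pairs with $z:=x^{-1}gy\in Z$ contribute. For such a pair $xy^{-1}=gz^{-1}$, so its term is $\chi(z)\overline{\psi(z)}\rho(g)$.
\end{proof}

\subsection{Simplicity and Quasidiagonality}

\begin{theorem}\label{thm:faithful}
If $\pi$ is a faithful irreducible representation of $N$, then $A=C^*_\pi(N)$ is simple and QD.
\end{theorem}
\begin{proof}
The central character $\chi$ of $\pi$ is injective. Choose a F\o lner sequence $(\bar F_n)$ in $N/Z$, and lift each $\bar F_n$ bijectively to a set $F_n\subseteq N$. By \eqref{eq:c},
\begin{equation}\label{eq:folner}
c_{F_n,\chi}(g)=\frac{|g\bar F_n\cap\bar F_n|}{|\bar F_n|}\longrightarrow1\qquad(g\in N).
\end{equation}

Let $q$ be any unital representation of $A$ on a nonzero Hilbert space. Then $\sigma=q\circ\pi$ also has central character $\chi$. Lemma \ref{lem:map}, applied to the pair $(\sigma,\pi)$, gives contractions $C^*_\sigma(N)\to A$ that send $\sigma(g)$ to $c_{F_n,\chi}(g)\pi(g)$. Letting $n\to\infty$, we get $\|\pi(a)\|\leq\|\sigma(a)\|$ for all $a\in\C[N]$. So every such $q$ is isometric, and $A$ is simple.

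Now enumerate $N$ as $g_1,g_2,\dots$. The sum \eqref{eq:c} is finite, hence continuous in $\psi$. By Lemma \ref{lem:dense} there are representations $\rho_n$ of finite dimension $d_n$, with central characters $\psi_n$, such that
\[
|c_{F_n,\psi_n}(g_i)-c_{F_n,\chi}(g_i)|<1/n\qquad(i\leq n).
\]
Lemma \ref{lem:map} and \eqref{eq:folner} then give u.c.p.\ maps $\Phi_n:A\to M_{d_n}$ with
\[
\|\Phi_n(\pi(g))-\rho_n(g)\|\longrightarrow0\qquad(g\in N).
\]
These maps are asymptotically multiplicative on $\pi(N)$ and, being linear contractions, on all of $A$. They induce a unital $*$-homomorphism $A\to\prod M_{d_n}/\bigoplus M_{d_n}$, which is isometric because $A$ is simple. Thus $\limsup\|\Phi_n(a)\|=\|a\|$. The same holds along every subsequence, so $\|\Phi_n(a)\|\to\|a\|$. Theorem \ref{thm:voi}(ii) shows that $A$ is QD.
\end{proof}

\section{Passage to the General Case}\label{sec:general}

It remains to deal with finite extensions. Carrying simplicity along with quasidiagonality lets us do so for arbitrary groups.

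\begin{lemma}\label{lem:finite}
Let $N$ be a normal subgroup of finite index in a countable group $G$. If every irreducible representation of $N$ generates a simple QD C*-algebra, then so does every irreducible representation of $G$.
\end{lemma}

\begin{remark}
We realize $C^*_\pi(G)$ as a direct summand of the algebra generated by an induced representation. This is the strategy of \cite[Sections 3 and 4]{EGM19}, where maximality of the primitive ideals of $C^*(G)$ is known in advance. We obtain the splitting from Maschke's averaging argument instead. Related splitting theorems for finite group actions and finite index inclusions are due to Rieffel \cite{Rieffel80} and Izumi \cite{Izumi02}.
\end{remark}

\subsection{Proof of Lemma \ref{lem:finite}}
Let $\pi$ be an irreducible representation of $G$ on $\mh$. Fix a set $T$ of representatives for $G/N$ with $e\in T$, and put $k=|T|$.

\subsubsection{Restriction}
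We begin with the usual argument of Clifford theory. If $p\in\pi(N)'$ is a nonzero projection, then $\sum_{t\in T}\pi(t)p\pi(t)^*$ commutes with $\pi(G)$ and dominates $p$. It is therefore a scalar, and at least $1$. For $p=1$ the sum equals $k$, so $\pi(N)'$ contains no more than $k$ mutually orthogonal nonzero projections. Hence $\pi|_N$ is a finite direct sum of irreducible representations. Their kernels in $C^*(N)$ are maximal ideals by hypothesis, and the Chinese remainder theorem gives
\[
A:=C^*_\pi(N)=A_1\oplus\cdots\oplus A_m
\]
with each $A_i$ unital, simple and QD.

\subsubsection{Induction}
Let $\lambda$ be the translation representation of $G$ on $\ell^2(G/N)$. Put $u_g=\pi(g)\otimes\lambda(g)$, and let $B$ be the C*-algebra generated by these unitaries. Since $\lambda$ contains the trivial representation, $C^*_\pi(G)$ is a quotient of $B$.

View operators on $\mh\otimes\ell^2(G/N)$ as matrices indexed by $T$, and let $W=\operatorname{diag}(\pi(t))_{t\in T}$. The $(s,t)$ entry of $W^*u_gW$ is $\pi(s^{-1}gt)$ if $s^{-1}gt\in N$, and is zero otherwise. So $B$ embeds in $M_k(A)$ and is QD.

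\subsubsection{Splitting}
We claim that every closed ideal $I$ of $B$ is generated by a central projection.

Identify $A$ with $A\otimes1\subseteq B$. Each $u_g$ normalizes $A$, so $\sum_{t\in T}Au_t$ is a dense $*$-subalgebra of $B$. It is closed, because the $(t,e)$ entry of $\sum_sa_su_s$ is $a_t\pi(t)$. Therefore
\[
B=\sum_{i,t}A_iu_t.
\]
Regard $B$ as an $A$-bimodule in the purely algebraic sense. The sub-bimodules of $A_iu_t$ are the sets $Ju_t$, where $J$ is a not necessarily closed ideal of $A_i$. As $A_i$ is a simple unital C*-algebra, $J$ is $0$ or $A_i$. Thus $B$ is a sum of simple bimodules, and so each of its sub-bimodules has a complement. In particular there is an $A$-bimodule map $P:B\to I$ that is the identity on $I$. Define
\[
Q(b)=\frac1{k^2}\sum_{s,t\in T}u_s^*\,P(u_sbu_t)\,u_t^*\qquad(b\in B).
\]
Then $Q$ also maps $B$ into $I$ and is the identity on $I$. It is an $A$-bimodule map because the $u_g$ normalize $A$. Each term depends only on the cosets of $s$ and $t$, so the substitutions $s\mapsto sg$ and $t\mapsto gt$ give $Q(u_gb)=u_gQ(b)$ and $Q(bu_g)=Q(b)u_g$. Hence $Q$ is a $B$-bimodule map, and $z=Q(1)\in I$ satisfies $zb=Q(b)=bz$ for all $b\in B$. This says that $z$ is central in $B$ and is a unit for $I$, which proves the claim.

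Applying the claim to the kernel of $B\to C^*_\pi(G)$, we see that $C^*_\pi(G)$ is isomorphic to a direct summand of $B$. It is therefore QD, and each of its closed ideals is generated by a central projection. Since $\pi$ is irreducible, the only central projections are $0$ and $1$. So $C^*_\pi(G)$ is simple. \qed

\subsection{Proof of Theorem \ref{thm:main}}
We prove the first assertion by induction on $h(G)$, so assume it for all groups of smaller Hirsch number. By (N1), choose a finitely generated, torsion free nilpotent subgroup $N\trianglelefteq G$ of finite index. Let $\sigma$ be an irreducible representation of $N$, with kernel $K\trianglelefteq N$.

If $K$ is trivial, then $C^*_\sigma(N)$ is simple and QD by Theorem \ref{thm:faithful}. Otherwise $K$ is infinite, so $h(N/K)<h(N)=h(G)$ by (N3), and the induction hypothesis for $N/K$ gives the same conclusion. (When $h(G)=0$ only the first case occurs.) Lemma \ref{lem:finite} now completes the induction, and Lemma \ref{lem:reduce} shows that $C^*(G)$ is strongly QD. \qed

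\end{document}
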